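# Sharp volume asymptotics for balls in critical long-range percolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $B_n$ be the graph-distance ball of radius $n$ in self-similar long-range percolation on $\mathbb Z^d$. Bäumler proved an exponential upper bound on the tail of $|B_n|/\mathbb E|B_n|$. We show that this tail has an exact exponential rate $\kappa\in(0,\infty)$, and that $\limsup |B_n|/(\mathbb E|B_n|\log\log n)=1/\kappa$ almost surely. We determine the logarithmic order of both tails of $|B_n|$ over their whole range, and the almost sure lower envelope of $|B_n|$. We also prove that the upper tail of distances has stretching exponent exactly $d/(1-\theta)$, where $\theta$ is the distance exponent. This was left open by Bäumler for $d\ge2$.

## 1. Introduction

Fix $d\ge1$ and $\beta>0$, and write $|x|$ for the sup-norm. Each pair $\{x,y\}\subset\mathbb Z^d$ is an open edge, independently, with probability $p(x-y)$, where
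$$p(x)=1-\exp\Big(-\beta\int_{[0,1)^d}\int_{x+[0,1)^d}\|y-z\|_2^{-2d}\,dy\,dz\Big).$$
Thus $p(x)\asymp|x|^{-2d}$, and $p(x)=1$ exactly when $|x|=1$. Let $D$ be the graph distance, $B_n=\{x:D(0,x)\le n\}$ and $b_n=\mathbb E|B_n|$. Let $\Lambda_\ell=\{0,\dots,\ell-1\}^d$. For a cube $Q$, let $\Delta(Q)$ be the diameter of the open subgraph induced on $Q$. Constants depend only on $d$ and $\beta$ unless indicated otherwise.

### Previous results

Ding and Sly [5] (for $d=1$) and Bäumler [1] (for all $d$) showed that $D(0,x)$ is of order $|x|^\theta$ for some $\theta=\theta(d,\beta)\in(0,1)$. Put
$$\alpha=d/\theta,\qquad \gamma=d/(1-\theta).$$
To my knowledge, the best results on $|B_n|$ are those of Bäumler [2, Theorem 1.1 and Corollary 1.2]. For large $n$ and $K$,
$$\mathbb P(|B_n|\ge CKn^\alpha)\le1.5^{-K}.\tag{1.1}$$
Moreover $b_n\asymp n^\alpha$, and $|B_n|=n^{\alpha+o(1)}$ almost surely. For the lower tail, [2] gives $\mathbb P(|B_n|\le\varepsilon n^\alpha)\le C\exp(-\varepsilon^{-\theta/d})$.

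For distances, $\sup_x\mathbb E\exp((D(0,x)/|x|^\theta)^q)$ is finite for $q<1/(1-\theta)$ and infinite for $q>\gamma$ [1, Theorem 6.1 and Lemma 6.2]. The range in between is stated as open in [2, Section 1.3].

Ding, Fan and Huang [4] constructed the scaling limit of $D$. Recently Fan, Huang and Kumagai [6] proved almost sure volume fluctuations for balls in the *effective resistance* metric when $d=1$. They also obtained nearly matching tail exponents for resistances.

### New results

For $x\ge1$ let $\lg x=\max(1,\log_2x)$. Let $\lg_j$ be its $j$-fold iterate, and let $\lg^*x=\min\{j\ge0:\lg_jx=1\}$.

**Theorem 1 (exact rate).** There is a constant $\kappa=\kappa(d,\beta)\in(0,\infty)$ with the following properties.

(a) For every $s<\kappa$, $\ \sup_n\mathbb E\exp(s|B_n|/b_n)<\infty$.

(b) If $n,K\to\infty$ with $\lg^*K=o(n)$, then
$$\mathbb P(|B_n|\ge Kb_n)=e^{-(\kappa+o(1))K}.$$
More generally, if $(\lg^*K)/n\to\tau\in[0,1)$, this holds with $\kappa(1-\tau)^{-\alpha}$ in place of $\kappa$.

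(c) Almost surely,
$$\limsup_{n\to\infty}\frac{|B_n|}{b_n\log\log n}=\frac1\kappa .$$

The constant $\kappa$ is identified in (2.5) in terms of the scaling limit.

**Theorem 2 (the whole upper tail).** There is $K_0$ such that, uniformly over integers $n\ge1$ and $v\ge K_0n^\alpha$,
$$-\log\mathbb P(|B_n|\ge v)\asymp I_n(v):=\frac{v\,\lg_nv}{\big(1+(n-\lg^*v)_+\big)^{\alpha}}.$$

So the exponent in (1.1) has the right order when $\lg^*v\le(1-c)n$, and is too small when $n\to\infty$ and $\lg^*v\ge(1-o(1))n$.

**Theorem 3 (the whole lower tail).**

(a) If $n\ge1$, $\varepsilon\le1$ and $\varepsilon n^\alpha\ge(2n+1)^d$, then
$$\exp\big(-C\varepsilon^{-\theta/(1-\theta)}\big)\le\mathbb P(|B_n|\le\varepsilon n^\alpha)\le C\exp\big(-c\,\varepsilon^{-\theta/(1-\theta)}\big).$$

(b) There is a constant $\kappa_-\in(0,\infty)$ such that, almost surely,
$$\liminf_{n\to\infty}\frac{|B_n|}{n^\alpha(\log\log n)^{-(1-\theta)/\theta}}=\kappa_- .$$

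**Theorem 4 (distances).** For all $L,\lambda\ge1$,
$$\mathbb P(\Delta(\Lambda_L)\ge\lambda L^\theta)\le Ce^{-c\lambda^\gamma}.$$
For all $x\ne0$ and $1\le\lambda\le|x|^{1-\theta}$,
$$e^{-C\lambda^\gamma}\le\mathbb P(D(0,x)\ge\lambda|x|^\theta)\le Ce^{-c\lambda^\gamma}.$$

The ranges in Theorems 3 and 4 cannot be extended, since $|B_n|\ge(2n+1)^d$ and $D(0,x)\le|x|$. We do not compute $\kappa$ or $\kappa_-$ explicitly.

The main step for Theorem 1(a) is an induction on the radius, which transfers exponential moments from the scaling limit to the lattice with no loss in the rate. For the matching lower bound, we localise an almost optimal large ball and wire many copies of it together at negligible cost. Theorem 4 comes from iterating a discrete Morrey inequality.

## 2. Preliminaries

For finite $S\subset\mathbb Z^d$ and real $r\ge0$, let $B_r(S)=\{x:D(S,x)\le r\}$. An *$\ell$-block* is a set $\ell u+\Lambda_\ell$, and $u\in\mathbb Z^d$ is its index. Let $N_\ell(S)$ be the number of $\ell$-blocks meeting $S$.

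The graph $G^\ell$ joins two indices when an open edge joins their blocks. It has the same law as the original graph [1, Section 1.2]. Let $\mu=\sum_{x\ne0}p(x)$. We use the Harris–FKG inequality and the following three results.

**(F1)** [1, Theorem 6.1]. For $0<q<1/(1-\theta)$, $\ \sup_\ell\mathbb E\exp((\Delta(\Lambda_\ell)/\ell^\theta)^q)<\infty$.

**(F2)** [2, Corollary 1.2 and Proposition 3.9]. We have $b_n\asymp n^\alpha$. There are $\delta_0\in(0,1)$ and $c_*>0$ such that, for all $\ell,k\ge1$,
$$\mathbb P\big(N_\ell(B_{\delta_0\ell^\theta}(\Lambda_\ell))\ge k\big)\le Ce^{-c_*k}.$$
This is stated there for large $\ell$ and $k$. Decreasing $\delta_0$ and increasing $C$ covers the other values.

**(F3)** [4, Theorem 1.4, Axiom IV and Lemma 1.6]. Let $\nu_k$ be the median of $D(0,(k,\dots,k))$. Then $\nu_k\asymp k^\theta$. The functions $D_k(x,y)=\nu_k^{-1}D(\lfloor kx\rfloor,\lfloor ky\rfloor)$ converge in law, locally uniformly, to a continuous pseudometric $\hat D$ on $\mathbb R^d$. For each $r>0$, $\hat D(r\cdot,r\cdot)$ has the law of $r^\theta\hat D$.

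We record three consequences. By (F1), there is $C_1$ such that
$$\mathbb P\big(\Delta(\Lambda_\ell)\le C_1(\ell-1)^\theta\big)\ge\tfrac12\qquad(\ell\ge1).\tag{2.1}$$
Put $\ell_n=\lceil(n/\delta_0)^{1/\theta}\rceil$. Since $|B_n|\le\ell_n^dN_{\ell_n}(B_n)$, (F2) gives $c_0>0$ with
$$\mathbb E\exp(c_0|B_n|/n^\alpha)\le2\qquad(n\ge1).\tag{2.2}$$
Finally,
$$\lim_{R\to\infty}\inf_{\ell\ge1}\mathbb P\big(B_{\delta_0\ell^\theta}(\Lambda_\ell)\subset[-R\ell,R\ell]^d\big)=1.\tag{2.3}$$
Indeed, the indices of the blocks met by this ball form a connected subset of $G^\ell$ containing $0$, whose size is tight by (F2). For fixed $k$, the $k$-ball of $G^\ell$ is a finite set whose law does not depend on $\ell$.

### Exploration

We reveal $B_r(S)$ by breadth-first search from $S$. Each vertex at depth less than $r$ in turn queries, in a fixed order, its edges to the vertices not yet discovered. No edge is queried twice.

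We may therefore answer each query from one of several independent copies of the configuration, choosing the copy according to the past. This does not change the law of the search. The next lemma is an inequality of van den Berg–Kesten type [7].

**Lemma 5.** Let $s\ge0$, and let $F(S)=s|S|$ or $F(S)=sN_\ell(S)$. Put $\Phi_r(S)=\mathbb Ee^{F(B_r(S))}$. For integers $r,t\ge0$:

(i) if $S\subset S_1\cup\dots\cup S_k$, then $\Phi_r(S)\le\prod_i\Phi_r(S_i)$;

(ii) $\Phi_{t+r}(S)\le\sum_{S'}\mathbb P(B_t(S)=S')\,\Phi_r(S')$.

*Proof.* (i) Give each $x\in S$ a colour $i$ with $x\in S_i$. A discovered vertex inherits the colour of its discoverer. Answer the queries made by vertices of colour $i$ from an independent copy $\omega^i$. The discovered set is then contained in $\bigcup_iB_r(S_i;\omega^i)$, and $F$ is increasing and subadditive.

(ii) Condition on the search to depth $t$, and let $S'=B_t(S)$. Every edge with an endpoint outside $S'$ is either unqueried or known to be closed. The set $B_{t+r}(S)=B_r(S')$ is an increasing function of these edges. ∎

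In particular, for $F(S)=s|S|$ and any $\ell\ge1$,
$$\Phi_{t+r}(\Lambda_\ell)\le\mathbb E\big[\Phi_r(\Lambda_\ell)^{N_\ell(B_t(\Lambda_\ell))}\big].\tag{2.4}$$

### The limiting volume

Let $W_r=\operatorname{Leb}\{x:\hat D(0,x)\le r\}$. By (F3), $W_r$ has the law of $r^\alpha W_1$.

**Lemma 6.** We have $0<\mathbb EW_1<\infty$, and $|B_n|/b_n$ converges in law to $V=W_1/\mathbb EW_1$. If $n\to\infty$ and $n'/n\to r\in(0,\infty)$, then $b_{n'}/b_n\to r^\alpha$.

*Proof.* Consecutive points on the diagonal are adjacent, so $\nu_{k+1}-\nu_k=O(1)$. Hence we can choose $k=k(n)\asymp n^{1/\theta}$ with $\nu_k/n\to1$. Then
$$k^{-d}|B_{n'}|=\operatorname{Leb}\{x:D_k(0,x)\le n'/\nu_k\}.$$
The set $\{x:\hat D(0,x)=r\}$ is almost surely Lebesgue-null for all but countably many $r$. By scaling, this holds for every $r>0$.

So (F3) gives convergence in law of the displayed volume restricted to any fixed cube. By (2.3) the restriction can be removed, and $k^{-d}|B_{n'}|$ converges in law to $W_r$. By (2.2) the means converge too, so $k^{-d}b_{n'}\to r^\alpha\mathbb EW_1$. This limit is positive and finite because $b_n\asymp n^\alpha$. All the claims follow. ∎

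Define
$$\kappa=\sup\{s\ge0:\mathbb Ee^{sV}<\infty\}.\tag{2.5}$$
By (2.2), $\kappa>0$. We prove $\kappa<\infty$ in Section 4.1.

## 3. Proof of Theorem 2

**Lemma 7.** Let $s>0$ and $\Phi_r=\mathbb Ee^{s|B_r|}$. Then $\Phi_r<\infty$ for all $r$. The following hold for integers $r,j\ge0$ and real $z\ge1$, with constants independent of $s$.

(i) There is $a\ge4$ such that $\log_2\Phi_r+a\le\lg_jz$ implies $\Phi_{r+j}\le2^z$.

(ii) For each $H$ there is $j_0(H)$ such that $\Phi_r\le H$ and $j\le\lg^*z-j_0(H)$ imply $\Phi_{r+j}\le z$.

*Proof.* By (2.4) with $\ell=t=1$,
$$\Phi_{r+1}\le\mathbb E\,\Phi_r^{\,1+\deg(0)}\le\Phi_re^{\mu(\Phi_r-1)}\le e^{(\mu+1)\Phi_r}.$$
This gives finiteness. Choose $a\ge4$ with $2^a\ge2(\mu+1)+a$. Then $y_r=\log_2\Phi_r+a$ satisfies $y_{r+1}\le2^{y_r}$, which gives (i).

In (ii), if $j_0(H)$ is large then $\lg_{j+1}z\ge\log_2H+a$. Apply (i) with $\log_2z$ in place of $z$. ∎

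The next lemma connects a large grid to the origin. A hierarchical arrangement of long edges with exponential cost is also used in [6] for $d=1$. Our scales grow like a tower, which keeps the number of levels small.

**Lemma 8 (wiring).** There are $C_2,C_3$ with the following property. For all integers $\ell,R,m,J\ge1$ there is an increasing event $\mathcal H$, determined by the edges inside $\Lambda_{R\ell m}$, such that
$$\mathbb P(\mathcal H)\ge\exp\big(-C_3m^d(\lg_Jm+\log R)\big),$$
and on $\mathcal H$ we have $D(0,R\ell u)\le J+C_2(\ell-1)^\theta$ for all $u\in\Lambda_m$.

*Proof.* Let $k_0=0$, $k_1=\lceil\lg_Jm\rceil$, and $k_{j+1}=2^{k_j}$ for $j\ge1$. Put $L_j=4^{k_j}$. Then $L_j\ge4^j$ and $L_J\ge m$. Let $J'\le J$ be the first index with $L_{J'}\ge m$.

Put $\Gamma_j=\Lambda_m\cap L_j\mathbb Z^d$. Then $\Gamma_0=\Lambda_m$, $\Gamma_{J'}=\{0\}$, and $|\Gamma_j|\le(2m/L_j)^d$ for $j<J'$.

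For $j<J'$ and $u\in\Gamma_j$, define the parent $u'=L_{j+1}\lfloor u/L_{j+1}\rfloor\in\Gamma_{j+1}$. Let $h=\lceil2^{-j}\ell\rceil$, so that $h-1\le2^{-j}(\ell-1)$. If $u\ne u'$, require that:

- the cubes $R\ell u+\Lambda_h$ and $R\ell u'+\Lambda_h$ both have diameter at most $C_1(h-1)^\theta$;
- an open edge joins these two cubes.

Let $\mathcal H$ be the intersection of all these requirements. Following parents gives the distance bound, with $C_2=2C_1/(1-2^{-\theta})$.

The two cubes are disjoint, and their points are within distance $R\ell L_{j+1}$ of each other. So they are joined with probability at least $c(2^jRL_{j+1})^{-2d}$. By (2.1) and FKG,
$$-\log\mathbb P(\mathcal H)\le Cm^d\sum_{j<J'}L_j^{-d}\big(1+j+\log R+\log L_{j+1}\big).$$
Now $\log L_1\le C\lg_Jm$, and $\log L_{j+1}=\sqrt{L_j}\,\log4$ for $j\ge1$. Hence the sum is at most $C(\lg_Jm+\log R)$. ∎

**Proof of Theorem 2.** *Lower bound on the probability.* Let $J=\min(n,\lg^*v)$ and $r=n-J$, so that $\lg_Jv=\lg_nv$. Put
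$$\ell=1+\big\lfloor(r/(C_1+C_2))^{1/\theta}\big\rfloor,\qquad m=\lceil v^{1/d}/\ell\rceil\le v.$$
Then $\ell^d\asymp(1+r)^\alpha$. For large $K_0$ we have $\ell^d\le v$, and so $m^d\le2^dv/\ell^d$.

Take $\mathcal H$ from Lemma 8 with $R=1$. Require also that all $m^d$ of the $\ell$-blocks in $\Lambda_{\ell m}$ have diameter at most $C_1(\ell-1)^\theta$. Then $\Lambda_{\ell m}\subset B_n$, so $|B_n|\ge v$. By FKG this has probability at least $2^{-m^d}\exp(-C_3m^d\lg_nv)\ge e^{-CI_n(v)}$.

*Upper bound on the probability.* Take $K_0$ large, and let $a$ be as in Lemma 7. There are three cases.

1. Suppose $v\le n^{2\alpha}$. Then $n$ is large and $\lg^*v\le n/2$. So $I_n(v)\le2^\alpha v/n^\alpha$, and (2.2) suffices.

2. Suppose $\lg_nv\ge2a$. Choose $s$ with $\log_2\Phi_0=\frac12\lg_nv$. Lemma 7(i) gives $\Phi_n\le2^v$. By Markov's inequality,
$$\mathbb P(|B_n|\ge v)\le2^{\,v-(v\lg_nv)/2}\le2^{-I_n(v)/4}.$$

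3. Suppose $v>n^{2\alpha}$ and $\lg_nv<2a$. Fix an integer $j_1>\max(j_0(2),\lg^*(2a))$. Put $j=\lg^*v-j_1\in[0,n)$, $r=n-j$ and $s=c_0r^{-\alpha}$. By (2.2) and Lemma 7(ii), $\Phi_n\le v$. Since $v/r^\alpha\ge\sqrt v$,
$$\mathbb P(|B_n|\ge v)\le ve^{-c_0v/r^\alpha}\le e^{-c_0v/(2r^\alpha)}.$$
Finally $r\le j_1(1+(n-\lg^*v)_+)$, so $v/r^\alpha\ge cI_n(v)$. ∎

## 4. Proof of Theorem 1

### 4.1 Exponential moments up to $\kappa$

We first show that the rate in (F2) becomes arbitrarily large when the radius is decreased.

**Lemma 9.** For every $\sigma>0$ there is $\delta>0$ such that
$$\sup_\ell\mathbb E\exp\big(\sigma N_\ell(B_{\delta\ell^\theta}(\Lambda_\ell))\big)<\infty.$$

*Proof.* Choose $q\ge2$ with $(8\mu)^{1/q}\le e^{c_*/4}$, and put $\lambda=2\cdot3^d\sigma q$. For an integer $M$, define the metric $\rho(u,u')=\min(1,|u-u'|/M)$. By dominated convergence, we can fix $M$ so that
$$\sum_{u\ne0}p(u)e^{\lambda\rho(0,u)}\le2\mu.$$
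Let $\delta=\delta_0(2M)^{-\theta}$. If $\ell<M$, the radius is less than $1$ and the block count is $1$. Otherwise put $h=\lfloor\ell/M\rfloor$, so that $\delta\ell^\theta\le\delta_0h^\theta$.

Fix an $h$-block $Q$ and let $S=B_{\delta\ell^\theta}(Q)$. Let $Y$ be the set of indices of the $h$-blocks meeting $S$. It is connected in $G^h$, and $\mathbb P(|Y|>k)\le Ce^{-c_*k}$ by (F2). Choose an open spanning tree $T$ of $Y$, and let $\rho(T)$ be its total $\rho$-length.

A walk that crosses each edge of $T$ twice visits all of $Y$. So a maximal subset of $Y$ with pairwise sup-distances at least $M$ has at most $1+2\rho(T)$ points. The $h$-blocks with index at distance less than $M$ from a given point form a cube of side at most $2\ell$. Therefore
$$N_\ell(S)\le3^d(1+2\rho(T)).$$

We now count trees, as in [1, Lemma 3.2]. Every rooted tree with $k$ edges is an injective image of one of at most $4^k$ rooted plane trees. Summing over the positions of the vertices, leaves first, gives
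$$\mathbb E\big[e^{\lambda\rho(T)};|Y|=k+1\big]\le(8\mu)^k.$$
By Hölder's inequality,
$$\mathbb E\big[e^{\sigma N_\ell(S)};|Y|=k+1\big]\le e^{3^d\sigma}(8\mu)^{k/q}\,\mathbb P(|Y|>k)^{1/2}\le Ce^{3^d\sigma}e^{-c_*k/4}.$$
Summing over $k$ bounds $\mathbb Ee^{\sigma N_\ell(S)}$ uniformly in $\ell$ and $Q$. Since $\Lambda_\ell$ is covered by at most $(2M)^d$ of the $h$-blocks, Lemma 5(i) completes the proof. ∎

**Proof of Theorem 1(a).** Fix $0<s<s_0<\kappa$, and $\varepsilon>0$ with $s_0(1+\varepsilon)^\alpha<\kappa$. Put
$$H=2\,\mathbb Ee^{s_0(1+\varepsilon)^\alpha V}<\infty,\qquad \ell=1+\lfloor(\varepsilon n/C_1)^{1/\theta}\rfloor,\qquad Z_n(r)=|B_r(\Lambda_\ell)|/b_n.$$

The event $\{\Delta(\Lambda_\ell)\le\varepsilon n\}$ has probability at least $1/2$. It is independent of $B_n(\Lambda_\ell)$, which does not depend on the edges inside $\Lambda_\ell$. On this event, $B_n(\Lambda_\ell)\subset B_{(1+\varepsilon)n}$. So Lemma 6 gives, for every fixed $T<\infty$,
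$$\limsup_n\mathbb Ee^{s_0\min(Z_n(n),T)}\le H.\tag{4.1}$$

Apply Lemma 9 with $\sigma=\log(2H)$. Let $\delta$ be the resulting constant and $H'$ the resulting supremum. Put $t=\lfloor\delta\ell^\theta\rfloor$. There is an integer $J$, independent of $n$, with $Jt\ge n$ for all large $n$. Let $r_j=\min(jt,n)$, and choose $s_0>s_1>\dots>s_J=s$. We claim that
$$\limsup_n\mathbb Ee^{s_jZ_n(r_j)}\le H\qquad(0\le j\le J).\tag{4.2}$$

For $j=0$ this follows from (4.1), because $Z_n(0)=\ell^d/b_n$ is bounded. Suppose it holds for some $j<J$. For large $n$ the expectation in (4.2) is then at most $2H$, and (2.4) gives
$$\mathbb Ee^{s_jZ_n(r_{j+1})}\le\mathbb E\big[(2H)^{N_\ell(B_t(\Lambda_\ell))}\big]\le H'.$$
Splitting according to whether $Z_n(r_{j+1})\le T$, we get
$$\mathbb Ee^{s_{j+1}Z_n(r_{j+1})}\le\mathbb Ee^{s_0\min(Z_n(n),T)}+H'e^{-(s_j-s_{j+1})T}.$$
Let $n\to\infty$, use (4.1), and then let $T\to\infty$. This proves (4.2) for $j+1$, with the same constant $H$.

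The case $j=J$ gives $\limsup_n\mathbb Ee^{s|B_n|/b_n}\le H$. Each term is finite by Lemma 7. ∎

This proof did not assume $\kappa<\infty$. If $\kappa$ were infinite, it would give $\mathbb P(|B_n|\ge nb_n)\le C_se^{-sn}$ for every $s$. By Theorem 2 this probability is at least $e^{-Cn}$ for large $n$. Hence $\kappa<\infty$.

**Upper bound in Theorem 1(b).** Fix $0<s<\kappa$ and let $H=\sup_r\mathbb Ee^{s|B_r|/b_r}$. Put $r=n-\lg^*K+j_0(H)$, so that $r/n\to1-\tau$. For large $n$ and $K$, Lemma 7(ii) gives $\mathbb Ee^{s|B_n|/b_r}\le K$. By Lemma 6,
$$\mathbb P(|B_n|\ge Kb_n)\le Ke^{-sKb_n/b_r}=\exp\big(-(s(1-\tau)^{-\alpha}+o(1))K\big).$$
Let $s\uparrow\kappa$. ∎

### 4.2 The matching lower bound

**Lemma 10 (localisation).** Let $0<\varepsilon<\kappa$. Let $\mathcal E(n,t)$ be the increasing event that at least $tb_n$ vertices are joined to $0$ by open paths of length at most $n$ lying in $\{x:|x|\le e^{3\varepsilon t}\ell_n\}$. There are arbitrarily large $t$ such that
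$$\mathbb P(\mathcal E(n,t))\ge e^{-(\kappa+\varepsilon)t}\quad\text{for all sufficiently large }n.$$

*Proof.* By (2.5), there are arbitrarily large $t$ with $\mathbb P(V>t)>e^{-(\kappa+\varepsilon/4)t}$. For such $t$ and all large $n$, Lemma 6 gives
$$\mathbb P(|B_n|\ge tb_n)\ge e^{-(\kappa+\varepsilon/4)t}.\tag{4.3}$$

Call an edge *long* if its length exceeds $L=e^{\varepsilon t}\ell_n$. Let $\mathcal L$ be the event that the search of $B_n$ discovers a vertex through a long edge. We claim that, for $s>0$,
$$\mathbb E\big[e^{s|B_n|};\mathcal L\big]\le CL^{-d}\,\mathbb E\big[|B_n|e^{s|B_n|}\big]\,\mathbb E\big[e^{s|B_n|}\big].\tag{4.4}$$

To prove this, take independent configurations $\omega^0,\omega^1,\omega^2$. Until an open long edge is found, answer long queries from $\omega^0$ and all others from $\omega^1$. If one is found, let $y$ be the vertex it discovers. From then on, answer the queries of $y$ and its descendants from $\omega^2$, and all others from $\omega^1$.

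The event $\mathcal L$ and the vertex $y$ are determined by $(\omega^0,\omega^1)$. On $\mathcal L$, the discovered set lies in $B_n(0;\omega^1)\cup B_n(y;\omega^2)$. Also, $\mathcal L$ requires a long $\omega^0$-edge touching $B_n(0;\omega^1)$, so $\mathbb P(\mathcal L\mid\omega^1)\le CL^{-d}|B_n(0;\omega^1)|$. Integrating over $\omega^2$, then $\omega^0$, then $\omega^1$ gives (4.4).

Take $s=(\kappa-\varepsilon/4)/b_n$. By Theorem 1(a), the right side of (4.4) is at most $C_\varepsilon b_nL^{-d}\le C'_\varepsilon e^{-\varepsilon t}$. Hence
$$\mathbb P(|B_n|\ge tb_n,\ \mathcal L)\le C'_\varepsilon e^{-(\kappa+3\varepsilon/4)t}.$$
By (F2), we also have $\mathbb P(N_{\ell_n}(B_n)>e^{\varepsilon t})\le C\exp(-c_*e^{\varepsilon t})$.

For large $t$, both bounds are negligible compared with (4.3). So with probability at least $e^{-(\kappa+\varepsilon)t}$, the search tree has at least $tb_n$ vertices, has no long edge, and meets at most $e^{\varepsilon t}$ of the $\ell_n$-blocks. The indices of these blocks are then connected by steps of length at most $e^{\varepsilon t}+1$. For large $t$, the tree therefore lies in $\{x:|x|\le e^{3\varepsilon t}\ell_n\}$. ∎

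The next proposition completes the proof of Theorem 1(b).

**Proposition 11.** Let $n,K\to\infty$ with $(\lg^*K)/n\to\tau\in[0,1)$, and fix $\kappa'>\kappa(1-\tau)^{-\alpha}$. Eventually there is an event $\mathcal G\subset\{|B_n|\ge Kb_n\}$ with $\mathbb P(\mathcal G)\ge e^{-\kappa'K}$ that is determined by the edges inside $\Lambda_w$, where $w=O(Kn^{1/\theta})$.

*Proof.* Fix a small $\varepsilon>0$, and put
$$n'=\lfloor(1-\tau-2\varepsilon)n\rfloor,\qquad \ell=1+\lfloor(\varepsilon n/C_2)^{1/\theta}\rfloor.$$
The ratio $\ell_{n'}/\ell$ is bounded by a constant depending on $\varepsilon$. Fix $t\ge1/\varepsilon$ as in Lemma 10, so large that $R=\lfloor e^{4\varepsilon t}\rfloor$ satisfies $R\ell>2e^{3\varepsilon t}\ell_{n'}$.

Let $m$ be the least positive integer with $(m-1)^dtb_{n'}\ge Kb_n$. By Lemma 6,
$$m^dt\sim(1-\tau-2\varepsilon)^{-\alpha}K.$$
Let $J=\lg^*m$. Eventually $1\le J\le\lg^*K+1\le(\tau+\varepsilon)n$.

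Let $\mathcal G$ be the intersection of the event $\mathcal H$ of Lemma 8 with the translates of $\mathcal E(n',t)$ by $R\ell u$, for $u\in\{1,\dots,m-1\}^d$. These translates are determined in disjoint cubes contained in $\Lambda_w$, where $w=R\ell m$.

On $\mathcal G$, each of these cubes contains at least $tb_{n'}$ vertices within distance $J+\varepsilon n+n'\le n$ of the origin. Thus $|B_n|\ge Kb_n$. By FKG,
$$-\log\mathbb P(\mathcal G)\le m^d\big(C_3(1+4\varepsilon t)+(\kappa+\varepsilon)t\big)\le m^dt\,(\kappa+\varepsilon+5C_3\varepsilon).$$
If $\varepsilon$ was chosen small enough, this is eventually at most $\kappa'K$. ∎

### 4.3 Proof of Theorem 1(c)

*Upper bound.* Fix $0<s<\kappa$ and $\varepsilon>0$, and let $n_k=\lfloor(1+\varepsilon)^k\rfloor$. By part (a) and Borel–Cantelli, almost surely $|B_{n_k}|\le(1+\varepsilon)s^{-1}b_{n_k}\log k$ for all large $k$. By monotonicity and Lemma 6, the limsup is at most $(1+\varepsilon)^{1+\alpha}/s$. Let $\varepsilon\downarrow0$ and $s\uparrow\kappa$.

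*Lower bound.* Fix $\kappa'>\kappa$ and $q>1$. Let $n_k=\lceil\exp(k^q)\rceil$ and $K_k=(\log k)/\kappa'$. For $k\ge k_0$, Proposition 11 gives events $\mathcal G_k$ of probability at least $1/k$, determined inside cubes $\Lambda_{w_k}$.

Translate $\mathcal G_k$ by $z_k=(w_{k_0}+\dots+w_{k-1})e_1$. The translated cubes are disjoint, so the translated events are independent. Hence, almost surely, $|B_{n_k}(z_k)|\ge K_kb_{n_k}$ for infinitely many $k$.

Since $|z_k|=O(k^2n_{k-1}^{1/\theta})$, (F1) gives $\mathbb ED(0,z_k)=O(k^2n_{k-1})$. Thus $\sum_k\mathbb ED(0,z_k)/n_k<\infty$, and $D(0,z_k)=o(n_k)$ almost surely.

Now $B_{n_k}(z_k)\subset B_{n_k+D(0,z_k)}$ and $\log\log n_k\sim q\log k$. By Lemma 6, the limsup is at least $1/(q\kappa')$. Let $q\downarrow1$ and $\kappa'\downarrow\kappa$. ∎

## 5. Proof of Theorem 4

### 5.1 Upper bound

We improve the tail exponent iteratively, as is done in [1] and [6]. The extra factor $d$ comes from optimising over paths of blocks, using a discrete form of Morrey's inequality. The same threshold $q=d$ appears in Cosco and Nakajima's work on first-passage percolation [3].

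**Lemma 12.** Let $q>1$ with $q\ne d$. Let $m=2^i\ge2$, and let $(w_u)_{u\in\Lambda_m}$ be nonnegative weights. Let $T(u,u')$ be the least total weight, endpoints included, of a nearest-neighbour path from $u$ to $u'$ in $\Lambda_m$. Then
$$\max_{u,u'}T(u,u')\le C_q\,m^{(1-d/q)_+}\|w\|_q.$$

*Proof.* Let $U,U'$ be independent and uniform in a subcube $Q$ of side $k$. Join them by changing the coordinates one at a time, in order. This path visits a given vertex with probability at most $dk^{1-d}$. By Hölder's inequality,
$$\mathbb ET(U,U')\le dk^{1-d}\sum_{u\in Q}w_u\le dk^{1-d/q}\|w\|_q.$$

Given $u$, take nested dyadic cubes $\{u\}=Q_0\subset\dots\subset Q_i=\Lambda_m$ and independent uniform points $U_j\in Q_j$. The pair $(U_{j-1},U_j)$ has density at most $2^d$ with respect to the uniform law on $Q_j\times Q_j$. By the triangle inequality for $T$,
$$\mathbb ET(u,U_i)\le2^dd\sum_{j=1}^i2^{j(1-d/q)}\|w\|_q\le C_q\,m^{(1-d/q)_+}\|w\|_q.$$
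The same bound holds for $u'$, and $T(u,u')\le\mathbb ET(u,U_i)+\mathbb ET(u',U_i)$. ∎

Let $X_L=(1+\Delta(\Lambda_L))/L^\theta$. Say that $P(q)$ holds if there are constants $c,C$, which may depend on $q$, such that $\mathbb P(X_L\ge\lambda)\le Ce^{-c\lambda^q}$ for all $\lambda>0$ and all $L$ that are powers of two.

**Claim.** If $q>1$, $q\ne d$ and $P(q)$ holds, then $P(q')$ holds, where
$$d/q'=\max(1,d/q)-\theta.$$

*Proof.* Let $m\ge2$ and $L$ be powers of two. Suppose first that $m\le L$, and put $\ell=L/m$. The weights
$$w_u=\ell^{-\theta}\big(1+\Delta(\ell u+\Lambda_\ell)\big),\qquad u\in\Lambda_m,$$
are independent copies of $X_\ell$. By $P(q)$ and the exponential Markov inequality, there is $C$ such that
$$\mathbb P\big(\|w\|_q^q>Cm^d\big)\le e^{-m^d}.$$
Neighbouring blocks are always joined by an open edge, so $X_L\le m^{-\theta}\max T$. Lemma 12 now gives
$$\mathbb P\big(X_L>C'm^{d/q'}\big)\le e^{-m^d},$$
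where we may take $C'\ge1$.

This also holds when $m>L$, because then $X_L\le L^{1-\theta}\le m^{d/q'}$. For large $\lambda$, take the largest power of two $m$ with $C'm^{d/q'}<\lambda$. This gives $P(q')$. ∎

By (F1), $P(q)$ holds for all $q\in(1,1/(1-\theta))$. Start from such a $q$ with $d/q-1\notin\theta\mathbb Z$. Each use of the claim decreases $d/q$ by $\theta$ until $d/q<1$, and the value $1$ is never hit. One more use gives $P(\gamma)$.

A general cube $\Lambda_L$ is a union of at most $2^d$ pairwise intersecting cubes whose side is the power of two in $(L/2,L]$. Its diameter is at most twice the largest of their diameters. This proves the diameter bound in Theorem 4. The upper bound for $D(0,x)$ follows, since $0$ and $x$ lie in a cube of side $|x|+1$.

### 5.2 Lower bound

**Lemma 13.** For integers $L\ge n\ge1$,
$$\mathbb P\big(B_n\subset[-L,L]^d\big)\ge\exp\big(-C(1+n/L^\theta)^\gamma\big).$$

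*Proof.* Call an $\ell$-block *slow* if $|y-x|\le R\ell$ whenever $x$ is in the block and $D(x,y)\le\delta_0\ell^\theta$. This is a decreasing event. By (2.3), we can fix $R$ so that it has probability at least $1/2$ for every $\ell$. Put $c_1=\delta_0/(4R)$ and
$$\ell=\Big\lfloor\min\big(L/R,\ (c_1L/n)^{1/(1-\theta)}\big)\Big\rfloor.$$

Suppose first that $\delta_0\ell^\theta\ge1$. Let $t=\lfloor\delta_0\ell^\theta\rfloor$ and $k=\lfloor L/(R\ell)\rfloor$. Then $kt\ge c_1L\ell^{\theta-1}\ge n$.

If every $\ell$-block meeting $[-L,L]^d$ is slow, induction gives $B_{jt}\subset[-jR\ell,jR\ell]^d$ for $j\le k$. Hence $B_n\subset[-L,L]^d$. The number of these blocks is at most $C(L/\ell)^d\le C'(1+n/L^\theta)^\gamma$, and FKG gives the bound.

If instead $\delta_0\ell^\theta<1$, then $L\le Cn$, so $n^d\le C'(n/L^\theta)^\gamma$. With probability at least $e^{-Cn^d}$, every edge of length at least $2$ touching $[-n,n]^d$ is closed. In that case $B_n\subset[-n,n]^d$. ∎

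To finish the proof of Theorem 4, take $L=|x|-1$ and $n=\lceil\lambda|x|^\theta\rceil-1\le L$. If $n=0$ there is nothing to prove. Otherwise $n/L^\theta\le2\lambda$, and $B_n\subset[-L,L]^d$ implies $D(0,x)\ge\lambda|x|^\theta$. Lemma 13 gives the lower bound. ∎

## 6. Proof of Theorem 3

**(a)** Let $v=\varepsilon n^\alpha$. Whenever $L\asymp v^{1/d}$, we have $(n/L^\theta)^\gamma\asymp\varepsilon^{-\theta/(1-\theta)}$.

For the upper bound, take $L=\lfloor v^{1/d}\rfloor+1$. Then $|B_n|\le v$ implies $\Delta(\Lambda_L)>n$, and Theorem 4 applies. For the lower bound, apply Lemma 13 with $L=\lfloor(v^{1/d}-1)/2\rfloor\ge n$.

**(b)** Let $g(n)=n^\alpha(\log\log n)^{-(1-\theta)/\theta}$.

*The liminf is constant.* Changing finitely many edges of length at least $2$ changes all distances by a bounded amount, since each such edge can be replaced by a nearest-neighbour path. Also $g(n+1)/g(n)\to1$. By Kolmogorov's zero–one law, $\liminf|B_n|/g(n)$ is almost surely a constant $\kappa_-\in[0,\infty]$.

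*It is positive.* By (a), $\sum_k\mathbb P(|B_{2^k}|\le\eta g(2^k))<\infty$ for small $\eta>0$. Borel–Cantelli and monotonicity give $\kappa_->0$.

*It is finite.* Let
$$L_k=2^{k^2},\qquad Q_k=[-L_k,L_k]^d\cap\mathbb Z^d,\qquad n_k=\big\lfloor\eta L_k^\theta(\log k)^{1/\gamma}\big\rfloor.$$
For small fixed $\eta$ and large $k$, Lemma 13 gives $\mathbb P(B_{2n_k}\subset Q_k)\ge2/k$, while (F1) gives $\mathbb P(\Delta(Q_{k-1})>n_k)\le1/k$. Hence the event
$$A_k=\{D(Q_{k-1},Q_k^c)>n_k\}$$
has probability at least $1/k$.

Let $A_k'\supset A_k$ be the same event in the graph with the vertices of $Q_{k-2}$ deleted. It depends only on edges that touch $Q_k$ but not $Q_{k-2}$. So the events $A'_k$ with $k$ even are independent, and almost surely infinitely many of them occur.

On $A_k'\setminus A_k$, a shortest path from $Q_{k-1}$ to $Q_k^c$ must begin with an edge from $Q_{k-2}$ to $Q_{k-1}^c$. Such an edge exists with probability at most $C(L_{k-2}/L_{k-1})^d$, which is summable. Thus $A_k$ occurs infinitely often almost surely.

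On $A_k$,
$$|B_{n_k}|\le|Q_k|\le Cn_k^\alpha(\log k)^{-\alpha/\gamma}\le C'g(n_k),$$
because $\alpha/\gamma=(1-\theta)/\theta$ and $\log\log n_k\sim2\log k$. Hence $\kappa_-<\infty$. ∎

## References

1. J. Bäumler, *Distances in $1/|x-y|^{2d}$ percolation models for all dimensions*, Comm. Math. Phys. 404 (2023); arXiv:2208.04800.
2. J. Bäumler, *The polynomial growth of the infinite long-range percolation cluster*, arXiv:2311.14352.
3. C. Cosco and S. Nakajima, *A variational formula for large deviations in first-passage percolation under tail estimates*, Ann. Appl. Probab. 33 (2023), 2103–2135.
4. J. Ding, Z. Fan and L.-J. Huang, *Uniqueness of the critical long-range percolation metrics*, arXiv:2308.00621.
5. J. Ding and A. Sly, *Distances in critical long range percolation*, arXiv:1303.3995.
6. Z. Fan, L.-J. Huang and T. Kumagai, *Fluctuations of heat kernels and exit times on random graphs and application to the critical long-range percolation*, arXiv:2611.09427.
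7. J. van den Berg and H. Kesten, *Inequalities with applications to percolation and reliability*, J. Appl. Probab. 22 (1985), 556–569.
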